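\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\title{Truthfulness without Proxies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dobzinski, Fu and Kleinberg that combinatorial auctions with subadditive bidders admit a truthful-in-expectation $O(\frac{\log m}{\log\log m})$-approximation with polynomial communication. The proof yields more: universal truthfulness, one query per bidder, and a ratio of $O((\log\log m)^2)$.
\end{abstract}

\section{Introduction}

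In a combinatorial auction, a set $M$ of $m$ items is to be divided among $n$ bidders. Bidder $i$ privately holds a valuation $v_i:2^M\rightarrow\mathbb R$. Throughout, valuations are monotone, vanish on the empty set, and are \emph{subadditive}, meaning that $v_i(S\cup T)\leq v_i(S)+v_i(T)$ for all $S,T\subseteq M$. Submodular and XOS valuations are special cases. The \emph{welfare} of an allocation $(S_1,\ldots,S_n)$ is $\sum_i v_i(S_i)$, and $\OPT$ denotes its maximum. A mechanism is an $\alpha$-approximation if its expected welfare is at least $\OPT/\alpha$ on every instance. Its communication should be polynomial in $n$ and $m$, where, as usual, a value $v_i(S)$ is assumed to have a description of polynomial length.

Without incentives, a $2$-approximation is possible \cite{F06}. With incentives, each bidder seeks to maximize her \emph{profit}, which is her value minus her payment. A randomized mechanism is \emph{truthful in expectation} if honest answers maximize expected profit, whatever the others report. It is \emph{universally truthful} if they maximize profit for every outcome of the coins, which is a stronger requirement.

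Dobzinski \cite{D07} gave a universally truthful $O(\log m\log\log m)$-approximation. Dobzinski, Fu and Kleinberg \cite{DFK10} then obtained $O(\frac{\log m}{\log\log m})$ with truthfulness in expectation. They solve a linear program for proxy valuations and round the solution. Their proof relies on an algorithm for this exponentially large program \cite{BN09}, a tail bound on the number of bidders who draw each item, Feige's inequality for random subsets of a bundle \cite{F06}, and a cancellation step that makes the probabilities exact enough for VCG payments.

A second proof of their theorem comes from Assadi, Kesselheim and Singla \cite{AKS21}. Building on \cite{AS19}, they find item prices by binary search and obtain a universally truthful $O((\log\log m)^3)$-approximation, the best previous ratio that we know of for subadditive bidders. Their analysis rests on a substantial external result: the existence of the prices behind the $O(\log\log m)$ prophet inequality of D\"utting, Kesselheim and Lucier \cite{DKL20}. For the smaller class of XOS valuations, Rubinstein and Singla \cite{RS26} recently reached $O(\log\log m)$.

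This note proves the theorem of \cite{DFK10} with none of these tools. The argument invokes no earlier result except the truthfulness of the second-price auction. It also improves the ratio of \cite{AKS21} to $O((\log\log m)^2)$.

Here is the idea. Random groups of bidders take part in $O(\log\log m)$ fixed-price auctions, one of which is chosen to be real. The price of an item rises when it sells and falls when it does not. At the end, each item $j$ has a price $h_j$ at which it once failed to sell, and, unless $h_j$ is negligible, it was once sold for $h_j/2$. Now consider a bidder who took part in none of these auctions. Every item of her optimal bundle was left over in one of them at price $h_j$. By subadditivity, the profits that she could have made in the different auctions add up to at least her value for the bundle, minus the sum of these prices. That sum is covered by twice the revenue, up to a negligible term.

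Up to small changes, the mechanism is that of \cite{AKS21}. From that paper we also take the device of removing a bidder, reinserting her in each round, and splitting her bundle among the rounds. The new step is the choice of the prices used in the analysis. In \cite{AKS21}, a correct price for each item is fixed in advance using \cite{DKL20}, and items are classified according to where and how the search misses it. We use the prices at which the search itself stops. Thus no correct prices have to exist, and both the case analysis and a factor of $\log\log m$ disappear.

We do not settle whether a constant ratio is possible, which is the question raised in \cite{DFK10}. A more modest goal is to match, for subadditive bidders, the $O(\log\log m)$ ratio of \cite{RS26}.

\section{The Mechanism}

\subsection{The Auctions}

The mechanism is built from two standard auctions. In a \emph{second-price auction} for $M$, each participant bids her value $v_i(M)$. A highest bidder receives $M$ and pays the highest competing bid, or $0$ if there is none. The other auction is the following.

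\begin{definition}
A \emph{fixed-price auction} with prices $(p_j)_{j\in M}$ approaches its participants in order of their indices. Each participant $i$ buys a bundle $S$ of still unsold items that maximizes $v_i(S)-\sum_{j\in S}p_j$, and pays $\sum_{j\in S}p_j$.
\end{definition}

Ties are broken by a fixed rule in both auctions. Since the empty bundle is always available, nobody pays more than her value for what she buys.

\subsection{The Algorithm}

Let $k$ be the least integer with $2^{2^k}>4m$. Then $k\geq 2$ and $k=O(\log\log m)$.

\begin{enumerate}
\item Place the bidders independently in groups $G_0,\ldots,G_k$. Each bidder joins $G_0$ with probability $\frac12$, and each of the other groups with probability $\frac1{2k}$.

\item \emph{Auction $0$.} Simulate a second-price auction for $M$ among $G_0$. Let $L$ be the highest bid, or $0$ if $G_0$ is empty. For every item $j$, set $\ell_j=\frac{L}{2m}$ and $h_j=2^{2^k}\ell_j$.

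\item \emph{Auctions $t=1,\ldots,k$.} Simulate a fixed-price auction of all the items among $G_t$, with prices $p_j=\sqrt{\ell_jh_j}$. Afterwards set $\ell_j=p_j$ if $j$ was sold, and $h_j=p_j$ if it was not.

\item Pick one of the $k+1$ auctions uniformly at random, and carry out its allocation and payments. All the other auctions are void.
\end{enumerate}

The use of a random sample to set the scale of the prices, together with a second-price auction for $M$, goes back to \cite{DNS06}.

\begin{lemma}\label{lem-truthful}
The mechanism is universally truthful and uses polynomial communication.
\end{lemma}
\begin{proof}
Fix the coins. A bidder outside the chosen auction receives nothing and pays nothing, whatever she says. A bidder in the chosen auction either takes part in a second-price auction, or picks from a set of items and prices that do not depend on her report. In each case honesty is optimal.

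Every bidder answers one query. A bidder in $G_0$ sends $v_i(M)$. Any other bidder is told the available items and their prices, and names a bundle. Each price is $2^a\cdot\frac L{2m}$ for an integer $0<a<2^k$, so $L$ and $mk$ further bits describe all the prices.
\end{proof}

We turn to the welfare, and assume that $\OPT>0$. From now on $\ell_j$ and $h_j$ denote the final values of these variables. Let $R_j$ be the total simulated payment for item $j$ in auctions $1,\ldots,k$. For a bundle $S$, write $h(S)=\sum_{j\in S}h_j$ and $R(S)=\sum_{j\in S}R_j$.

\begin{claim}\label{claim-prices}
Suppose that $L=\max_i v_i(M)$. Then every item $j$ is left unsold at price $h_j$ in one of the auctions $1,\ldots,k$, and $h_j\leq 2R_j+\frac Lm$.
\end{claim}
\begin{proof}
Each auction replaces the ratio $h_j/\ell_j$ by its square root, so in the end $h_j=2\ell_j$. If $j$ were sold in all $k$ auctions, its last price would be $2^{2^k}\cdot\frac{L}{4m}>L$, which no bidder pays. Hence $j$ is left unsold at least once, and $h_j$ is its price on the last such occasion. Finally, $\ell_j$ is either $\frac L{2m}$ or a price at which $j$ was sold, so $\ell_j\leq R_j+\frac L{2m}$.
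\end{proof}

\begin{lemma}\label{lem-welfare}
The expected welfare of the mechanism is at least $\frac{\OPT}{4k(k+1)}$.
\end{lemma}
\begin{proof}
Let $(O_1,\ldots,O_n)$ be an optimal allocation, and let $i^*$ be a bidder with the largest $v_i(M)$. Condition throughout on the event $i^*\in G_0$, which has probability $\frac12$. Then $L=v_{i^*}(M)$, however the other bidders are placed. Let $u_i\geq0$ be the simulated profit of bidder $i$ in auctions $1,\ldots,k$.

Fix a bidder $i\neq i^*$ and the groups of all the other bidders. A superscript $t$ will refer to the run in which $i$ is placed in $G_t$. Apply Claim \ref{claim-prices} to run $0$. It lets us partition $O_i$ into bundles $B_1,\ldots,B_k$ so that, in run $0$, auction $t$ leaves every $j\in B_t$ unsold at price $h^0_j$.

For $t\geq1$, run $t$ has the same $L$ as run $0$, and makes the same offers and sales until bidder $i$ is approached in auction $t$. She can therefore buy $B_t$ for $h^0(B_t)$, and so $u_i^t\geq v_i(B_t)-h^0(B_t)$. By subadditivity and Claim \ref{claim-prices},
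\[
v_i(O_i)\;\leq\;\sum_{t=1}^k v_i(B_t)\;\leq\;\sum_{t=1}^k u_i^t+h^0(O_i)\;\leq\;\sum_{t=1}^k u_i^t+2R^0(O_i)+\frac{|O_i|}{m}L.
\]
Each run $t\geq1$ occurs with probability $\frac1{2k}$, run $0$ occurs with probability $\frac12$, and profits and payments are nonnegative. Averaging over the groups of the other bidders thus gives
\[
v_i(O_i)\;\leq\;2k\,\E[u_i]+4\,\E[R(O_i)]+\frac{|O_i|}{m}L.
\]
Sum this over $i\neq i^*$ and add $v_{i^*}(O_{i^*})\leq L$. Since the bundles $O_i$ are disjoint and $k\geq2$,
\[
\OPT\;\leq\;2k\,\E\Big[\sum_i u_i\Big]+4\,\E[R(M)]+2L\;\leq\;2k\,\E\Big[L+\sum_i u_i+R(M)\Big].
\]
The last bracket is exactly the total welfare of the $k+1$ auctions: auction $0$ has welfare $L$, and the welfare of the others is profit plus revenue. A uniformly random auction therefore has expected welfare at least $\frac{\OPT}{2k(k+1)}$. Removing the conditioning costs at most a factor of $2$.
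\end{proof}

Universal truthfulness implies truthfulness in expectation, and $4k(k+1)=O((\log\log m)^2)=o(\frac{\log m}{\log\log m})$. Lemmas \ref{lem-truthful} and \ref{lem-welfare} therefore prove:

\begin{theorem}
Combinatorial auctions with subadditive bidders admit a universally truthful $O((\log\log m)^2)$-approximation mechanism that asks each bidder one value or demand query. In particular, they admit a truthful-in-expectation $O(\frac{\log m}{\log\log m})$-approximation mechanism with polynomial communication.
\end{theorem}

\end{document}
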